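\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{conjx}[thmx]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\db}{\bar\partial}
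\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Motivic action conjecture for base change]{Motivic action conjecture over the Hecke field\\ and base change in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the motivic action conjecture, in all degrees and over the field of Hecke eigenvalues, for the base change to real multiquadratic fields of weight one newforms of arbitrary level and solvable projective image. This follows from a theorem on Hilbert cusp forms of every paritious weight, including partial weight one: $\Aut(\C)$ acts multiplicatively on their coherent cohomology, compatibly with quadratic base change.
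\end{abstract}
\maketitle

\section{Introduction}

When a system of Hecke eigenvalues occurs in several cohomological degrees, conjectures of Harris, Prasanna and Venkatesh \cite{HV,PV} predict that a motivic cohomology group moves classes between these degrees and respects rational structures. For Hilbert modular forms of weight one, Horawa \cite{Ho} made this precise in terms of Stark units. Horawa and Li \cite{HL} proved his conjecture for a class of Doi--Naganuma lifts to real quadratic fields. We prove it for lifts of any level to real multiquadratic fields of any degree, and we determine how rational structures behave under quadratic base change in all weights.

Let $F$ be a totally real field of degree $d$, with set of real embeddings $\Sigma$. Let $f$ be a cuspidal newform of parallel weight one for $F$, with Hecke field $\Q(f)$ and Artin representation $\varrho$. It is a section of the Hodge bundle $\omega$ on a Hilbert modular variety $X$ over $\Q$, and cuts out $\Q(f)$-vector spaces $H^i(X,\omega)_f$. Conjugating the variable $z_j$ gives an operator $e_j$ of degree one on $H^*(X,\omega)_f\otimes\C$; see \eqref{eq:eJ}. These operators generate an exterior algebra $\Lambda=\bigwedge^*\C^\Sigma$, and the classes $\omega_f^J=e_Jf$ with $J\subseteq\Sigma$ form a complex basis.

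On the Galois side, consider the group of Stark units and its regulators
$$U_f=\Hom_{G_F}(\Ad^0\varrho,\overline\Z^\times\otimes\Q(f)),\qquad \mathrm{reg}_j(u)=\log|\iota_j(u(\varrho(c_j)))|.$$
Here $\iota_j\colon\overline\Q\to\C$ is any extension of $j$ and $c_j$ is the associated complex conjugation, so that $\varrho(c_j)$ has trace zero. By Dirichlet's theorem, the vectors $\sum a_je_j$ with $\sum a_j\mathrm{reg}_j(u)\in\Q(f)$ for all $u\in U_f$ form a $\Q(f)$-structure $U_f^\vee$ on $\C^\Sigma$.

\begin{conjx}[{\cite[Conjecture 4.17]{Ho}}]\label{conjA}
For every $i$, we have $H^i(X,\omega)_f=(\bigwedge^iU_f^\vee)\cdot f$.
\end{conjx}

The main theorem of \cite{HL} is the case where $F$ is real quadratic of odd discriminant $D$, and $f$ is the base change of a newform with solvable projective image and with squarefree level prime to $2D$. If $F$ is multiquadratic, fix one embedding to identify $\Sigma$ with $\Gal(F/\Q)$, and put $e_\chi=\sum_j\chi(j)e_j$ for each character $\chi$ of this group.

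\begin{thmx}[Theorem~\ref{thm:main}]\label{thmB}
Let $f_0$ be a weight one newform over $\Q$ whose projective image is not $A_5$, and let $F$ be a real multiquadratic field. If the base change $f$ of $f_0$ to $F$ is cuspidal, then Conjecture~\ref{conjA} holds for $f$ and for all its twists by finite order characters. Explicitly, there are units $u_\chi$ attached to $\Ad^0\varrho_{f_0}\otimes\chi$ such that the classes
$$\frac{e_{\chi_1}}{\log|u_{\chi_1}|}\cdots\frac{e_{\chi_i}}{\log|u_{\chi_i}|}\,f,$$
indexed by the sets of $i$ characters of $\Gal(F/\Q)$, are a $\Q(f)$-basis of $H^i(X,\omega)_f$.
\end{thmx}

\begin{remark}
For projective image $A_5$ we obtain the same basis with $L'(0,\Ad^0\varrho_{f_0}\otimes\chi)$ in place of $\log|u_\chi|$. Conjecture~\ref{conjA} is then equivalent to Stark's conjecture for these $L$-values, which we do not prove.
\end{remark}

The operators $e_j$ also exist for forms of weight $k=(k_j)$ with all $k_j\geq1$ of the same parity; they change $k_j$ into $2-k_j$. For $\sigma\in\Aut(\C)$ there is a $\sigma$-linear map $t_{f,\sigma}\colon\Lambda\to\Lambda$ with $\sigma(\lambda f)=t_{f,\sigma}(\lambda)\sigma(f)$. These maps record the rational structures in all degrees. Theorem~\ref{thmB} comes from the following result, which has no hypothesis on the field, the level or the Galois representation.

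\begin{thmx}[Theorem~\ref{thm:structure}]\label{thmC}
Let $f$ be a cuspidal Hilbert newform for $F$ of any such weight.
\begin{enumerate}
\item The map $t_{f,\sigma}$ is a ring homomorphism.
\item Let $F'/F$ be a totally real quadratic extension with $f_{F'}$ cuspidal, and let $j',j''$ be the embeddings above $j$. Then $e_j\mapsto e_{j'}+e_{j''}$ intertwines $t_{f,\sigma}$ and $t_{f_{F'},\sigma}$.
\end{enumerate}
\end{thmx}

In parallel weight one, part (1) reduces Conjecture~\ref{conjA} to degree one for every $f$. Part (2) gives the rationality result for general quadratic extensions sought in \cite[\S1.2]{HL}, in a corrected form (Corollary~\ref{cor:middle} and Remark~\ref{rmk:HL}).

If $k_j\geq2$ for all $j\in J$, then $\omega_f^J$ becomes rational after division by Harris' period invariant $\nu^J(f)$ \cite{Ha90b}. When all weights are at least two, the factorization of such periods goes back to a conjecture of Shimura and to work of Harris \cite{Ha93} and Yoshida \cite{Yo}. Theorem~\ref{thmC} also covers partial weight one.

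\begin{corx}[Corollaries~\ref{cor:periods} and~\ref{cor:baker}]\label{corD}
Up to $\Q(f)$ and the Galois closure of the totally real fields involved, $\nu^J(f)$ equals $\prod_{j\in J}\nu^j(f)$, and $\nu^j(f)$ is unchanged by quadratic base change. On the other hand, if $f$ is as in Theorem~\ref{thmB} with projective image $A_4$ or $S_4$, then no non-zero multiple of $\omega_f^J$ is defined over $\overline\Q$ for $\emptyset\neq J\neq\Sigma$.
\end{corx}

Corollary~\ref{cor:periods} also contains the analogue of Theorem~\ref{thmB}, with $L$-values in place of logarithms, for multiquadratic base change of any Hilbert newform with exactly one weight equal to one.

\subsection{Sketch of proof}

Following \cite{HL}, we realize base change to a quadratic algebra $F'$ as a theta lift, for a quadratic space $V$ over $F$ of signature $(2,2)$ at every real place. We allow $F'=F\times F$. The theta kernel can be completed to a $\db$-closed form $\Theta$ of degree $d$ on the product of $X$ and the Shimura variety $Y$ of $\SO(V)$. The resulting lift on cohomology replaces each $e_j$ by $e_{j'}+e_{j''}$. For $F'=F\times F$ this is the coproduct of $\Lambda$. Both parts of Theorem~\ref{thmC} are therefore statements about the rationality of $\Theta$, and linear algebra shows that two K\"unneth components suffice.

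\begin{thmx}[see Theorem~\ref{thm:rational}]\label{thmE}
After pullback to any smooth projective variety mapping to $Y$, the components of $\Theta$ of degree $0$ and $1$ along $X$ are $\Aut(\C)$-equivariant.
\end{thmx}

The component of degree $0$ is a generating series of special cycles, and it is the one used in \cite{HL}. The component of degree $1$ has no $q$-expansion. To reach it, we restrict to a curve in $X$ and multiply by theta series of a large definite space $W$. This expresses it as a secondary invariant of special cycles for $V\oplus W\oplus W$. The invariant is well defined because the relevant cohomology for $V\oplus W$ vanishes below degree $d$.

Enlarging $V$ in this way is the embedding trick of Borcherds \cite{Bo} and Yuan--Zhang--Zhang \cite{YZZ}, which Kudla \cite{Ku19} combined with a vanishing theorem to study modularity of special cycles. Our Schwartz forms are modelled on those of \cite{KM,BF,FM}.

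\subsection{Potential generalizations}

Conjecture~\ref{conjA} in general remains open. For every $f$ of parallel weight one, Theorem~\ref{thmC} and Lemma~\ref{lem:formal} give a $\Q(f)$-structure on $\C^\Sigma$ whose exterior algebra acts rationally, and whose determinant is given by the leading term of $L(s,\Ad^0\varrho)$ at $s=0$. What is missing is its identification with $U_f^\vee$. In Theorem~\ref{thmB} both structures split into lines, so that $L$-values determine them. A natural next step is cubic base change, but we know no substitute for the embedding trick there. We do not treat the modulo $p$ part of Horawa's conjecture.

\section{Preliminaries}

\subsection{Notation}

Throughout, $F$ is totally real of degree $d$ and discriminant $D$, with finite adeles $\hat F$. We order $\Sigma$, and write $\Lambda=\Lambda_F=\bigoplus\Lambda^i$ and $e_J=\prod_{j\in J}e_j$. Put $\ebf(x)=e^{2\pi ix}$ and $\eps(z)=d\bar z/(z-\bar z)$. The imaginary part of $z$ is $y$, and $\tau=u+iv$. An element $\sigma\in\Aut(\C)$ permutes $\Sigma$ with sign $\sigma(\sqrt D)/\sqrt D$. All levels are sufficiently small.

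\subsection{Adelic Hilbert modular forms}

Let $X=X_F$ be the tower of varieties
$$\GL_2(F)\backslash(\C-\R)^\Sigma\times\GL_2(\hat F)/K.$$
For $k\in\Z^\Sigma$ and $w\in\Z$ with $k_j\equiv w\bmod2$, the sections of the line bundle $\omega^{k;w}$ satisfy
$$f(\gamma z,\gamma g)=f(z,g)\prod_j\mathrm j(\gamma_j,z_j)^{k_j}(\det\gamma_j)^{(w-k_j)/2},\qquad \mathrm j\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),z\right)=cz+d.$$
We take $\omega=\omega^{(1,\dots,1);1}$. The group $H^i(X,\omega^{k;w})$ is the image of the cohomology of the subcanonical extension in that of the canonical extension on a toroidal compactification, in the limit over $K$.

Let $\Pi$ be a cuspidal representation of weight $(k;w)$ with all $k_j\geq1$. Its holomorphic forms make up an irreducible $\GL_2(\hat F)$-module $H^0(\Pi)$. For $f\in H^0(\Pi)$ put
\begin{equation}\label{eq:eJ}
e_Jf=f(z^J,g)\bigwedge_{j\in J}(4\pi y_j)^{k_j-1}\eps(z_j),
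\end{equation}
where $z^J$ is obtained by conjugating $z_j$ for $j\in J$. This form has weight $2-k_j$ at $j\in J$. The map $\lambda\otimes f\mapsto\lambda f$ identifies $\Lambda\otimes H^0(\Pi)$ with the $\Pi$-isotypic part of the cohomology of the distinct bundles that arise; see \cite{Ha90b,Su} and \cite[\S4]{Ho}.

We also use the connected varieties $X^0=\Gamma\backslash\Hb^\Sigma$, for principal congruence subgroups $\Gamma\subset\SL_2(\Oc_F)$, mapped to $X$ by $z\mapsto(z,1)$. Here $w$ plays no role. By \cite{Ha90a}, a $\db$-closed form with moderate growth, together with its derivatives, defines a class in the cohomology of the canonical extension. Its Serre duality pairing with a cuspidal class is
\begin{equation}\label{eq:pairing}
\langle\alpha,\beta\rangle=\sqrt D\int\alpha\wedge\beta\wedge\bigwedge_jdz_j.
\end{equation}

\subsection{Galois action}\label{subsec:galois}

We use the models over $\Q$ for which $\Aut(\C)$ acts on holomorphic forms on $X^0$ through their Fourier coefficients \cite{Sh,Ha90b}. Each $\sigma$ gives $\sigma$-linear maps from the cohomology of $\omega^{k;w}$ to that of $\omega^{\sigma k;w}$. These commute with $\GL_2(\hat F)$, with automorphisms of $F$, with cup products and with \eqref{eq:pairing}. They also respect the identification of weight two at $j$ with a cotangent line, through $2\pi i\,dz_j$. There is a diagonal matrix $\delta_\sigma\in\GL_2(\hat\Z)$, given by the cyclotomic character and fixing newforms, such that
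\begin{equation}\label{eq:delta}
\sigma(\eta|_{X^0})=(\delta_\sigma\sigma(\eta))|_{X^0}.
\end{equation}

By Schur's lemma there is a unique graded $\sigma$-linear bijection $t_\Pi=t_{\Pi,\sigma}$ of $\Lambda$ with
$$\sigma(\lambda f)=t_\Pi(\lambda)\,\sigma(f)\qquad(f\in H^0(\Pi)).$$
If $f$ is defined over a number field $E$, then $\lambda f$ is defined over $E$ exactly when $t_{\Pi,\sigma}(\lambda)=\lambda$ for all $\sigma\in\Aut(\C/E)$. We then call $\lambda$ \emph{$E$-rational}.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item For a finite order Hecke character $\psi$, the automorphism $e_j\mapsto\psi_j(-1)e_j$ conjugates $t_\Pi$ into $t_{\Pi\otimes\psi}$.
\item If an automorphism of $F$ fixes $\Pi$, then its action on $\Lambda$ commutes with $t_\Pi$.
\item We have $t_\Pi(\lambda\lambda')=t_\Pi(\lambda)t_\Pi(\lambda')$ when $\deg\lambda+\deg\lambda'=d$.
\item Let $\Omega(\Pi)=\sqrt D\,\pi^{-2d}L(1,\Pi,\Ad)$, with no archimedean factors. Then
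$$t_\Pi(e_\Sigma/\Omega(\Pi))=e_\Sigma/\Omega(\Pi^\sigma).$$
In parallel weight one, $\Omega(\Pi)$ may be replaced by the leading term $L^*(0,\Ad^0\varrho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting is multiplication by $\psi(\det g)\prod\psi_j(y_j)$. This function spans an eigenspace of $\GL_2(\hat F)$, so $\sigma$ sends it to a multiple of the function attached to $\psi^\sigma$. This proves (1), and (2) is immediate. Multiplying by $\omega_\Pi(\det g)^{-1}$, where $\omega_\Pi$ is the central character of $H^0(\Pi)$, shows in the same way that $t_{\Pi^\vee}=t_\Pi$.

Let $f^\vee\in H^0(\Pi^\vee)$ and $\lambda\lambda'=c\,e_\Sigma$. Substituting $z\mapsto z^J$ in \eqref{eq:pairing} gives $\langle\lambda f,\lambda'f^\vee\rangle=\pm c\langle e_\Sigma f,f^\vee\rangle$, with a sign depending only on $w$ and the degrees. Apply $\sigma$ and compare with the case $\lambda'=1$ to get (3).

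For (4), take $f$ to be the newform. Take $f^\vee$ to be the newform with complex conjugate coefficients, twisted by a power of the norm. Then $\langle e_\Sigma f,f^\vee\rangle$ is $\pm\sqrt D\prod(4\pi)^{k_j-1}$ times the Petersson integral of $f$. By the Rankin--Selberg formula \cite[\S4]{Sh}, it is $\Omega(\Pi)$ times a rational number and finitely many Euler factors, and this multiplier is compatible with $\sigma$. In parallel weight one, the functional equation gives $\pi^{-2d}\sqrt{D^3\Nm\mathfrak f}\,L(1,\Ad^0\varrho)=2^dL^*(0,\Ad^0\varrho)$. The conductor $\mathfrak f$ is a square, since $\Ad^0\varrho$ is orthogonal with trivial determinant \cite{Se}. In this weight, (3) and (4) are essentially in \cite[\S5]{Ho}.
\end{proof}

\subsection{Restriction to compact subvarieties}

\begin{lemma}\label{lem:detect}
Fix a level of $X$ or $X^0$, finitely many automorphic line bundles $\Vc$, and $i<d$. There is a smooth projective subvariety $M$ of dimension $i$, defined over $\Q$ and disjoint from the boundary, such that $H^i(X^\tor,\Vc^\can)\to H^i(M,\Vc)$ is injective for each $\Vc$.
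\end{lemma}

\begin{proof}
Subcanonical extensions have no higher direct images on the minimal compactification \cite[\S4.2]{La}, where $\omega$ is ample. Serre duality and Serre vanishing give $H^a(X^\tor,\Vc^\can\otimes\omega^{-m})=0$ for $a<d$ and $m\gg0$. Cut out $M$ by $d-i$ general rational sections of $\omega^m$; it avoids the finitely many cusps. By the Koszul resolution, the kernel of restriction is filtered by subquotients of sums of the groups $H^{i+a-1}(X^\tor,\Vc^\can\otimes\omega^{-am})$ with $1\leq a\leq d-i$. These vanish.
\end{proof}

\section{Theta kernels in coherent cohomology}

\subsection{Schwartz forms}\label{subsec:schwartz}

Let $(V,Q)$ be a quadratic space over $F$ of signature $(n,2)$ at every real place, with $n\geq2$ even and $(x,x)=2Q(x)$. Let $\Db_j$ be the domain of isotropic lines $\C Z\subset V\otimes_j\C$ with $\|Z\|^2:=-(Z,\bar Z)>0$. The Shimura variety
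$$Y=\SO(V)(F)\backslash\textstyle\prod_j\Db_j\times\SO(V)(\hat F)/K$$
is defined over $\Q$. It carries the tautological lines $\Lc_j$ and the bundles $\Ec_j=\Lc_j^\perp/\Lc_j$, and its tangent bundle is $\bigoplus\Hom(\Lc_j,\Ec_j)$. Let $\Hc_j^r$ be the quotient of $\mathrm{Sym}^r\Ec_j$ dual to the harmonic polynomials of degree $r$.

Fix $k\in\Z_{\geq1}^\Sigma$ and $I\subseteq\Sigma$, and put $r_j=k_j-1$. Define $\Vc=\bigotimes\Vc_j$ and a weight $l$ by
$$(\Vc_j,l_j)=\begin{cases}(\Lc_j^{k_j},\ n/2-r_j)&j\in I,\\ (\Lc_j\otimes\Hc_j^{r_j},\ n/2+r_j)&j\notin I.\end{cases}$$
We use the canonical models of automorphic vector bundles \cite{Ha85,Mi}. They are functorial in the Shimura datum and in the homogeneous bundle on the compact dual, and they respect the flat connections. Thus $\sigma$ carries the bundle for $(k,I)$ to the one for $(\sigma k,\sigma I)$. A family of classes indexed by $(k,I)$ is \emph{equivariant} if every $\sigma$ permutes it accordingly.

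Work at one place and drop the index $j$. Let $x^-$ be the projection of $x$ to the plane of $Z$, and let $x^+=x-x^-$, viewed as a smooth section of $\Ec$. Put
$$A=\frac{(x,\bar Z)}{\|Z\|^2},\qquad R=(x,Z)A=-Q(x^-),\qquad G=\ebf(Q(x)\tau)e^{-4\pi vR}=\ebf(Q(x^+)\tau+Q(x^-)\bar\tau).$$
Away from $(x,Z)=0$, define a section $\xi(x)$ of $\Vc_j$ by
$$\xi=\frac{\ebf(Q(x)\tau)}{(x,Z)^{k}}\int_{4\pi vR}^\infty t^re^{-t}dt\quad(j\in I),\qquad \xi=\frac{(x^+)^r\,G}{(x,Z)}\quad(j\notin I).$$
The two definitions agree when $k_j=1$. Let $\psi=\db\xi$, with $\db$ taken in both $\tau$ and $Z$. The form $\beta=\db(\bar Z/\|Z\|^2)$ is orthogonal to $Z$ and $\bar Z$. Since $\db A=(x,\beta)$ and $\db x^+=(x,Z)\beta$, we find
\begin{equation}\label{eq:psi}
\psi=\begin{cases}-G\,(4\pi vA)^r\,\db(4\pi vA)&j\in I,\\ G\left(r\beta\,(x^+)^{r-1}-(x^+)^r\,\db(4\pi vA)\right)&j\notin I.\end{cases}
\end{equation}
So $\psi$ extends to a smooth $\db$-closed form, which is a Schwartz function of $x$. For $\varphi\in\Sc(V\otimes\hat F)$, set
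$$\Theta(\varphi)(\tau,Z,h)=\sqrt D\sum_{x\in V}\varphi(h^{-1}x)\bigwedge_j\psi_j(x;\tau_j,Z_j).$$

\begin{lemma}\label{lem:theta}
The series $\Theta(\varphi)$ is a $\db$-closed $(0,d)$-form on $X^0\times Y$ with values in $\omega^l\boxtimes\Vc$, of moderate growth along $X^0$. Let $W$ be totally positive definite of even dimension, and let $\theta(\varphi')=\sum_{x\in W}\varphi'(x)\ebf(\Tr Q(x)\tau)$. Then the form $\Theta(\varphi\otimes\varphi')$ for $V\oplus W$ restricts on $X^0\times Y$ to $\theta(\varphi')\Theta(\varphi)$.
\end{lemma}

Here and below, restriction includes the map on coefficients induced by $\Ec_j\oplus W_j\to\Ec_j$.

\begin{proof}
Only the weight in $\tau$ needs an argument. Suppose that $p$ is harmonic and homogeneous of degree $a$ in $x^+$ and of degree $a'$ in $x^-$. Then $pG$ gives theta series of weight $(n/2+a,1+a')$ in $(c\tau+d,c\bar\tau+d)$. Moreover $v$ has weight $(-1,-1)$ and $d\bar\tau$ has weight $(0,-2)$. This gives weight $(l_j,0)$ for all terms of \eqref{eq:psi} except the $d\bar Z$-part for $j\notin I$. The coordinates of that part are $G\cdot(\partial_\beta-4\pi v(x^+,\beta))p$, with $p$ harmonic of degree $r$ in $x^+$. This is a creation operator applied to $pG$, divided by $\sqrt v$. Its weight under $\SO(2)$ is therefore $(n/2-1+r)+1=l_j$, and the power of $v$ is the one required in that weight.
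\end{proof}

\subsection{A vanishing theorem}

\begin{proposition}\label{prop:vanish}
Suppose $n>2\max k_j+2$. For $i\leq d$, the algebraic and analytic groups $H^i(Y,\Vc)$ agree and are finite-dimensional. They vanish for $i<d$.
\end{proposition}

\begin{proof}
The boundary of the minimal compactification has codimension $c\geq(n-1)d>d+1$. For $i<c-1$, the maps
$$H^i(Y^\tor,\Vc^\can)\to H^i(Y,\Vc)\to H^i(Y^{\mathrm{an}},\Vc)$$
are isomorphisms, by \cite[\S4.2]{La} and \cite[Theorem VI.2.1]{Har} respectively. By \cite{Su}, the first group is the relative Lie algebra cohomology $H^i(\mathfrak p_h,K_h;\mathcal A^K\otimes\Vc_h)$. Here $\mathcal A$ is the space of automorphic forms on $\SO(V)$, and $\mathfrak p_h,K_h$ are the stabilizers of a base point $h$.

By Franke's filtration \cite[Theorem 14]{Fr}, $\mathcal A$ is built by extensions, direct sums, direct summands and increasing unions from normalized inductions $\Ind_P(\pi_P\otimes e^\mu)$. Here $P$ is a parabolic subgroup over $F$, $\pi_P$ is an irreducible unitary representation of its adelic Levi group, and $\mathrm{Re}\,\mu$ is dominant. The archimedean part of such a module is a tensor product over $\Sigma$. By the K\"unneth formula, it suffices to show that each of the $d$ factors has no cohomology in degree zero.

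Suppose $P=\SO(V)$. A non-zero class in degree zero generates a unitary lowest weight module. If $\Vc_j=\Lc_j^{k_j}$, this forces $k_j\geq(n-2)/2$ by \cite{Wa}, contrary to assumption. Otherwise $r_j\geq1$, and the lowest $K$-type contains a lowest weight vector of weights $(1+r_j,1-r_j)$ for $\SL_2\times\SL_2\to\SO(2,2)$. Unitarity forces $r_j=1$, and the vector is then fixed by the second $\SL_2$. By the Howe--Moore theorem it is fixed by the first as well, which is absurd.

Suppose $P$ is proper, and let $U\neq0$ be an isotropic subspace that it stabilizes. A class in degree zero is a $P(F_j)$-equivariant holomorphic section $s$ of $\Vc_j$ over $\Db_j$, with values in the inducing representation. Let $S$ be the central element of the Levi algebra which acts by $1$ on $U$, by $-1$ on the dual subspace $U'$, and by $0$ on $(U\oplus U')^\perp$. On the inducing representation, including the modulus character, $S$ acts by a scalar $c_0$ with
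$$\mathrm{Re}\,c_0\geq\tfrac12\dim U\,(n+1-\dim U)\geq n/2.$$
No $Z\in\Db_j$ is orthogonal to $U$. Hence $Z\in gU'_\C$ for some $g$ in the complexified unipotent radical of the stabilizer of $U$. The element $gSg^{-1}$ fixes the point $Z$ and still acts by $c_0$ on the inducing representation. If $s(Z)\neq0$, then $-c_0$ is an eigenvalue of $gSg^{-1}$ on the fiber of $\Vc_j$. That fiber is a subquotient of $V^{\otimes k_j}$, so $|c_0|\leq k_j<n/2$. Therefore $s=0$.
\end{proof}

\subsection{Weighted cycles}

\begin{proposition}\label{prop:cycles}
Suppose that $n>2\max k_j+2$ and that $\varphi$ has rational values. Then $\tau\mapsto[\Theta(\varphi)(\tau,\cdot)]$ is a holomorphic modular form of weight $l$ with values in $H^d(Y,\Vc)$. Its Fourier coefficients are equivariant.
\end{proposition}

\begin{proof}
Since $H^d(Y^{\mathrm{an}},\Vc)$ is finite-dimensional, passing from closed forms to classes is continuous. We may therefore treat each value $Q(x)=m$ separately. Fix $\tau$.

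Let $x\neq0$. If $m_j\leq0$, then $(x,Z_j)$ never vanishes and $\xi_j$ is smooth. If $m_j>0$, then $\xi_j$ is locally the sum of a smooth section and $\ebf(m_j\tau_j)$ times a meromorphic section, with polar part
\begin{equation}\label{eq:polar}
r_j!\,(x,Z_j)^{-k_j}\quad(j\in I),\qquad x^{r_j}(x,Z_j)^{-1}\quad(j\notin I).
\end{equation}
As currents on $\Db_j$ we have $\db\xi_j=\psi_j+\rho_j$, where $\rho_j$ is the residue current of the polar part of $\xi_j$. Hence
$$\psi_1\cdots\psi_d-(-1)^d\rho_1\cdots\rho_d=\db\sum_j\pm\rho_1\cdots\rho_{j-1}\,\xi_j\,\psi_{j+1}\cdots\psi_d.$$
This identity can be summed over the non-zero $x$ of norm $m$ in a lattice. Indeed, on a compact set each factor is a distribution of bounded order and of size $O(e^{-c|x_j|^2})$. When $m=0$ there is an extra factor $|x_j|^{-k_j}$, which is at most polynomial in $|x|$.

So the sum over these $x$ is exact unless $m$ is totally positive. In that case its class is $\ebf(\Tr m\tau)$ times the image of a local cohomology class along the special cycle, given up to a sign depending only on $d$ by the product of the fractions \eqref{eq:polar}. As in \cite[\S5]{Ku97}, the sum over $x$ is a finite sum, with coefficients $\varphi(h^{-1}x_0)\in\Q$, over Hecke translates of the Shimura variety of $\SO(x_0^\perp)$. These map to $Y$ by finite unramified morphisms over $\Q$. The vector $x_0$ extends uniquely to a horizontal section on the formal neighbourhood of each of them. The fractions \eqref{eq:polar} are thus algebraic, and $\sigma$ sends the one at $j$ to the one at $\sigma j$. Reordering the product introduces the sign of $\sigma$ on $\Sigma$, which the factor $\sqrt D$ cancels.

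Finally, the term $x=0$ vanishes unless $I=\emptyset$ and all $r_j=1$. It is then $\varphi(0)\sqrt D\bigwedge\beta_j$. This is equivariant, since $\pm\beta_j$ represents the extension $0\to\Ec_j\to V_j/\Lc_j\to\Lc_j^{-1}\to0$.
\end{proof}

\subsection{Rationality of the kernel}

Now let $n$ be arbitrary. Let $M$ be a smooth projective variety with a morphism to $Y$, both defined over $\Q$. Integrating $\Theta(\varphi)$ against $\db$-closed forms on $M$ gives closed forms of moderate growth on $X^0$. By Serre duality on $M$, we obtain K\"unneth components
$$\Theta^a_M(\varphi)\in H^a(X^{0,\tor},(\omega^l)^\can)\otimes H^{d-a}(M,\Vc).$$

\begin{theorem}\label{thm:rational}
If $\varphi$ has rational values, then $\Theta^0_M(\varphi)$ and $\Theta^1_M(\varphi)$ are equivariant.
\end{theorem}

\begin{proof}
We may shrink all levels and replace $M$ by a finite \'etale cover. Let $W$ be a sum of $4N$ squares, with $N$ so large that Proposition~\ref{prop:vanish} applies to $V\oplus W$. Let $Y_1$ and $Y_2$ be the Shimura varieties for $V\oplus W$ and $V\oplus W\oplus W$. The two copies of $W$ give maps $i_1,i_2\colon Y_1\to Y_2$, which agree on $Y$. For rational-valued Schwartz functions $\varphi_1,\varphi_2$ on $W\otimes\hat F$, put
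$$\theta_1=\theta(\varphi_1),\quad\theta_2=\theta(\varphi_2),\quad\Theta_1=\Theta(\varphi\otimes\varphi_1),\quad\Theta_2=\Theta(\varphi\otimes\varphi_1\otimes\varphi_2).$$
By Lemma~\ref{lem:theta}, $\Theta_2$ restricts to $\theta_1\theta_2\Theta(\varphi)$. The $\theta_a$ have rational Fourier coefficients, so Proposition~\ref{prop:cycles} proves the claim for $\Theta_M^0$.

For $\Theta_M^1$, let $C\subset X^0$ be a curve as in Lemma~\ref{lem:detect} if $d>1$, and let $C=X^{0,\tor}$ if $d=1$. For $s\in H^0(C,\Omega_C^1\otimes\omega^{-l})$, put
$$\zeta(s)=\frac1{2\pi i}\int_Cs\wedge\Theta(\varphi)\in H^{d-1}(M,\Vc).$$
By Serre duality on $C$, it suffices to prove that $\sigma(\zeta(s))=\zeta(\sigma s)$.

The theta series of $W$ span a non-zero $\SL_2(F)$-stable space and have constant term $\varphi_1(0)$. They therefore have no common zero on $\Hb^\Sigma$ or at the cusps. Their span is a union of finite-dimensional $\SL_2(\Oc_F)$-stable subspaces, so by noetherianity finitely many of them have no common zero. We may assume that $\Gamma$ was chosen to fix these. By Bertini's theorem, we can take $\theta_1$ with only simple zeros on $C$, none at a cusp, and $\theta_2$ non-zero at these zeros. Define forms on $Y_2$ and on $Y_1$ by
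$$\alpha(s)=\sum_{p\in C,\ \theta_1(p)=0}\Res_p\Big(\frac{s}{\theta_1\theta_2}\Big)\,\Theta_2(p,\cdot),\qquad B=\frac1{2\pi i}\int_C\frac s{\theta_1}\wedge\Theta_1.$$
The integral converges and may be differentiated along $Y_1$, because $1/\theta_1$ is locally integrable, and because $s$ is a cusp form when $d=1$. Taking the sum of residues is an algebraic operation on holomorphic modular forms. Hence Proposition~\ref{prop:cycles} gives
\begin{equation}\label{eq:alpha}
\sigma[\alpha(s)]=[\alpha(\sigma s)].
\end{equation}

Lemma~\ref{lem:theta} shows that $i_2^*\Theta_2$ is divisible by $\theta_1$, and that $i_1^*\Theta_2=\theta_2\Theta_1$. Since $\Theta_1$ is closed on $C\times Y_1$, the Cauchy--Pompeiu formula on $C$ computes $\db B$. We obtain the following identities of forms, with a sign depending only on $d$:
\begin{equation}\label{eq:glue}
i_2^*\alpha(s)=0,\qquad i_1^*\alpha(s)=\pm\db B,\qquad B|_M=\frac1{2\pi i}\int_Cs\wedge\Theta(\varphi).
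\end{equation}

Let $\mathcal C$ be the cone, shifted by $-1$, of the difference of the restriction maps
$$R\Gamma(Y_1,\Vc)^{\oplus2}\to R\Gamma(M,\Vc).$$
With functorial resolutions, $(i_1^*,i_2^*)$ defines a map $R\Gamma(Y_2,\Vc)\to\mathcal C$. This construction is algebraic and commutes with $\sigma$. By Proposition~\ref{prop:vanish}, GAGA for $M$ and the five lemma, $H^d(\mathcal C)$ may be computed with Dolbeault complexes. Then \eqref{eq:glue} says that the image of $[\alpha(s)]$ in $H^d(\mathcal C)$ is the image of $\pm\zeta(s)$ under the connecting map $H^{d-1}(M,\Vc)\to H^d(\mathcal C)$. That map is injective, as $H^{d-1}(Y_1,\Vc)=0$. So \eqref{eq:alpha} implies $\sigma(\zeta(s))=\zeta(\sigma s)$.
\end{proof}

\section{Doi--Naganuma lifts of cohomology classes}

Let $F'$ be a totally real quadratic extension of $F$, or $F\times F$, with conjugation $\nu\mapsto\nu'$ and quadratic character $\chi'$. Let $\Pi'$ be the base change of $\Pi$, assumed cuspidal. In the split case $X_{F'}=X\times X$ and $\Pi'=\Pi\boxtimes\Pi$. Define an algebra homomorphism
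$$b\colon\Lambda_F\to\Lambda_{F'},\qquad e_j\mapsto e_{j'}+e_{j''}.$$

\subsection{The kernel in signature $(2,2)$}

Take $V=\{x\in M_2(F'):x^t=x'\}$ with $Q=\det$. An element $h\in\GL_2(F')$ acts by $x\mapsto hx(h')^t$, with similitude factor $\nu(h)=\Nm_{F'/F}\det h$. At the place $j$ write $(z_1,z_2)=(z_{j'},z_{j''})$ and
$$Z=Z(z_1,z_2)=\begin{pmatrix}z_1z_2&z_1\\z_2&1\end{pmatrix},\qquad\|Z\|^2=4y_1y_2.$$
The formulas of Section~\ref{subsec:schwartz} make sense whenever $vy_1y_2>0$. We trivialize $\Lc_j$ by $Z$, and $\Ec_j$ by the vectors $(2\pi i)^{-1}\partial Z/\partial z_a$ for $a=1,2$. Then $\Lc_j^k$ has weight $(k,k)$. For $k>1$, the bundle $\Lc_j\otimes\Hc_j^r$ is the sum of two lines of weights $(2-k,k)$ and $(k,2-k)$. Each is $\Lc_j^k$ tensored with the $r$th power of a tangent line.

Put $\Phi(\tau,z_1,z_2)=4\pi vA^kG$. The next lemma extends the symmetry used in \cite[Proposition 2.1]{HL}.

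\begin{lemma}\label{lem:components}
For $j\in I$, the $\eps(\tau)$-term of $\psi_j$ is $(4\pi v)^r\Phi(\tau,z_1,z_2)\eps(\tau)$. For $j\notin I$, the form $\psi_j$ is the sum of
$$-(-4\pi y_1)^r\Phi(\bar\tau,\bar z_1,z_2)\eps(z_1)-(-4\pi y_2)^r\Phi(\bar\tau,z_1,\bar z_2)\eps(z_2),$$
whose terms have weights $(2-k,k)$ and $(k,2-k)$, of a multiple of $\eps(\tau)$, and, if $k>1$, of a multiple of $d\bar z_2$ of weight $(2-k,k)$ and a multiple of $d\bar z_1$ of weight $(k,2-k)$.
\end{lemma}

\begin{proof}
Write $A_1=A(\bar z_1,z_2)$ and $A_2=A(z_1,\bar z_2)$, where $A=(x,\bar Z)/4y_1y_2$. Differentiation gives
$$\db(vA)=-v\big(A\,\eps(\tau)+A_1\eps(z_1)+A_2\eps(z_2)\big).$$
The vectors $Z(\bar z_1,z_2)$ and $Z(z_1,\bar z_2)$ span the orthogonal complement of the plane of $Z$. Hence $G$ is unchanged when $\tau$ and one of the $z_a$ are conjugated. Expanding in these two vectors shows that $x^+$ has coordinates $(-4\pi y_1A_1,-4\pi y_2A_2)$. The $a$th coordinate is holomorphic in $z_a$, so the term of \eqref{eq:psi} containing $\beta$ contributes only to the last two terms in the statement. Now substitute in \eqref{eq:psi}.
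\end{proof}

\subsection{Lifting identification}

Let $\eta=e_Jf$ with $f\in H^0(\Pi)$, and take $I=\Sigma-J$. The kernel depends only on the weight of $\eta$, because places with $k_j=1$ may be moved in or out of $I$. For a point $(z,h)$ of $X_{F'}$, let $\Hb_z$ be the product of half planes given by $v_jy_{j'}y_{j''}>0$. Put $\mathrm d(a)=\diag(1,a)$ and
\begin{equation}\label{eq:T}
T_\varphi(\eta)(z,h)=\frac{|\det h|^{-1}}{[\SL_2(\Oc_F):\Gamma]}\int_{\Gamma\backslash\Hb_z}\eta(\tau,\mathrm d(\nu(h)))\wedge\Theta(\varphi)(\tau,z,h),
\end{equation}
for $\Gamma$ small enough. The integral means that we take the terms containing $\bigwedge_j\eps(\tau_j)$, move this factor to the right, and replace it by $\prod du_jdv_j/|v_j|$. We extend $T_\varphi$ linearly.

The coefficients of \eqref{eq:T} are the usual theta lifts for similitude groups \cite[\S5]{HK}, written in classical coordinates. We use the theorem that these lifts of $\Pi$ lie in $\Pi'$. It is due to Shimizu \cite{Shz} in the split case, and we refer to \cite{Co} when $F'$ is a field; see also \cite[\S\S3--4]{HL}.

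\begin{proposition}\label{prop:lift}
We have $T_\varphi(f)\in H^0(\Pi')$ and $T_\varphi(\lambda f)=b(\lambda)T_\varphi(f)$ for all $\lambda\in\Lambda_F$. There are $f$ and a rational-valued $\varphi$ with $T_\varphi(f)\neq0$.
\end{proposition}

\begin{proof}
The vector $T_\varphi(f)\in\Pi'$ has the lowest possible weight at every place, so it is holomorphic. Consider $T_\varphi(e_Jf)$. For $j\in J$, the multiple of $\eps(\tau_j)$ in $\psi_j$ is killed by $e_Jf$. The last two terms in Lemma~\ref{lem:components} produce vectors of $\Pi'$ of weight $k_j-2$ at a place above $j$. There are no such vectors, since $|k_j-2|<k_j$. In the remaining terms, substitute $\tau_j\mapsto\bar\tau_j$ for $j\in J$. This turns the integral into the one for $T_\varphi(f)$, with one variable above each $j\in J$ conjugated. The signs $(-1)^{r_j}$ cancel against those from $(4\pi v_j)^{r_j}$, and the other minus signs cancel when $\bigwedge\eps(\tau_j)$ is moved to the right. The result is $b(e_J)T_\varphi(f)$.

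For non-vanishing, take the partial Fourier transform in the upper left entry of $x$, and unfold as in \cite[\S4.3]{HL}. The Whittaker function of the lift becomes the Euler product
$$\int_{N(\Ab_F)\backslash\SL_2(\Ab_F)}W_f(g)\,\widehat{g\phi}\big((0,1),1\big)\,dg,$$
where $\phi$ is the adelic Schwartz function, and $\widehat{g\phi}$ is a function on $\Ab_F^2\oplus\Ab_{F'}$. Choose $f$ factorizable with finite Whittaker function non-zero at $1$. The unramified factors equal $1$. The other finite factors are non-zero if $\hat\phi_v$ is the characteristic function of a small neighbourhood of $((0,1),1)$. At a real place we have $x=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$, and the factor is a non-zero multiple of
$$\int_\R\int_0^\infty(4\pi vA)^ke^{-4\pi vR}\,\frac{dv}v\,\ebf(a)\,da=(k-1)!\int_\R\frac{\ebf(a)\,da}{(a-z_1-z_2)^k}=(2\pi i)^k\ebf(z_1+z_2).$$
The inner integral converges in $L^2(da)$, which justifies the order of integration also for $k=1$. Finally, rational-valued functions span the Schwartz space.
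\end{proof}

\subsection{Galois equivariance}

\begin{proposition}\label{prop:equiv}
For each $\sigma$ there is $c\in\C^\times$ such that $t_{\Pi'}(b(\lambda))=c\,b(t_\Pi(\lambda))$ for all $\lambda\in\Lambda^{d-1}$. If $F'$ is a field, the same identity, with the same $c$, holds for $\lambda\in\Lambda^d$.
\end{proposition}

\begin{proof}
Let $H=\{h\in\GL_2(F'):\det h\in F^\times\}=\mathrm{GSpin}(V)$. Its Shimura variety $X_H$ maps to $Y$ through $h\mapsto\bar h=(\det h)^{-1}h$. For each $h_0\in\GL_2(\hat F')$, it also maps to $X_{F'}$ through $h\mapsto hh_0$. These maps are defined over $\Q$ and finite \'etale. At a fixed level, finitely many $h_0$ suffice to cover $X_{F'}$.

Write $P(\eta,\varphi)$ for the form on $Y$ obtained by integrating $\eta|_{X^0}\wedge\Theta(\varphi)$ over $X^0$ and dividing by the index of $\Gamma$. It is invariant under the simultaneous action of $\SL_2(\hat F)$ on $\eta$ and $\varphi$. For $h\in H(\hat F)$ with determinant $a$, we have $\mathrm d(\nu(h))=a\cdot\diag(a^{-1},a)$. The matrix $\diag(a^{-1},a)$ sends $\varphi(x)$ to $\chi'(a)|a|^{-2}\varphi(a^{-1}x)$. Therefore
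\begin{equation}\label{eq:restrict}
T_\varphi(\eta)(z,hh_0)=|\det h_0|^{-1}\,(\omega_\Pi\chi')(\det h)\,P\big(\mathrm d(\nu(h_0))\eta,\varphi\circ h_0^{-1}\big)(z,\bar h).
\end{equation}
Multiplication by $(\omega_\Pi\chi')(\det h)$ is an isomorphism $\bigotimes\Lc_j^{k_j}\to\omega^{k;w}$ on the tower $X_H$, and is an eigenvector for $H(\hat F)$. Such an isomorphism is determined up to a scalar by its eigencharacter, because $H(F)$ is dense in $H(F\otimes\R)$. Hence $\sigma$ carries it to $c_0$ times the isomorphism attached to $\Pi^\sigma$, with $c_0$ independent of $h_0$ and $\eta$. The other factors of $\Vc$ are powers of tangent lines, and their identification commutes with $\sigma$.

Let $\eta=\lambda f$ have degree $i\in\{d-1,d\}$, and let $M\to X_H$ be a morphism over $\Q$ from a smooth projective variety. On $M$, the class of $P(\eta,\varphi)$ is the pairing \eqref{eq:pairing} of $\eta|_{X^0}$ with $\Theta_M^{d-i}(\varphi)$, divided by a rational multiple of $\sqrt D$. The matrices $\delta_\sigma$ and $\mathrm d(\nu(h_0))$ commute. So Theorem~\ref{thm:rational}, \eqref{eq:delta} and \eqref{eq:restrict} show that, for rational-valued $\varphi$,
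\begin{equation}\label{eq:Tsigma}
\sigma(T_\varphi(\eta))=c_1\,T_\varphi(\delta_\sigma\sigma(\eta))
\end{equation}
after pullback to $M$ along any $h_0$, where $c_1=c_0\sqrt D/\sigma(\sqrt D)$.

Pullback along a finite surjective map is injective on coherent cohomology. If $F'$ is a field, then $i<2d$, and Lemma~\ref{lem:detect} for $F'$ shows that \eqref{eq:Tsigma} holds on $X_{F'}$. If $F'=F\times F$ and $i=d-1$, then both degrees in each K\"unneth component are less than $d$. We then apply Lemma~\ref{lem:detect} to the two factors.

Choose $f$ and $\varphi$ with $T_\varphi(f)\neq0$. By Proposition~\ref{prop:lift}, \eqref{eq:Tsigma} reads
$$t_{\Pi'}(b(\lambda))\otimes\sigma(T_\varphi(f))=c_1\,b(t_\Pi(\lambda))\otimes T_\varphi(\delta_\sigma\sigma(f)).$$
The second factors do not depend on $\lambda$, and the claim follows.
\end{proof}

\section{Motivic action conjecture}

\subsection{The exterior algebra and base change}

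\begin{theorem}\label{thm:structure}
For every $\Pi$ and $\sigma$, the map $t_\Pi$ is a ring homomorphism. If $F'/F$ is a totally real quadratic extension and $\Pi'$ is cuspidal, then $t_{\Pi'}\circ b=b\circ t_\Pi$.
\end{theorem}

\begin{proof}
Write $t=t_\Pi$ and first take $F'=F\times F$. Then $t_{\Pi'}=t\otimes t$, and $b$ is the coproduct $\Delta\colon\Lambda\to\Lambda\otimes\Lambda$. Proposition~\ref{prop:equiv} gives $(t\otimes t)\Delta=c\,\Delta t$ on $\Lambda^{d-1}$. The component in $\Lambda^{d-1}\otimes\Lambda^0$ shows that $c=1$. The same identity holds on $\Lambda^d$ by Lemma~\ref{lem:formal}(3), because $\Delta(e_\Sigma)$ is the tensor inverse to the perfect pairings $\Lambda^i\times\Lambda^{d-i}\to\Lambda^d$.

The transpose of $\Delta$ is the product in the dual exterior algebra $\Lambda^\vee$. So the contragredient $t^\vee$ of $t$ preserves all products of two elements of total degree $d-1$ or $d$. For $a,x,y\in\Lambda^\vee$ of degrees $1$, $i$ and $d-1-i$, we get
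$$t^\vee(ax)\,t^\vee(y)=t^\vee(axy)=t^\vee(a)\,t^\vee(xy)=t^\vee(a)\,t^\vee(x)\,t^\vee(y).$$
As $y$ is arbitrary, $t^\vee(ax)=t^\vee(a)t^\vee(x)$. Thus $t^\vee$ is the exterior power of its degree one part, and so is $t$.

Now let $F'$ be a field. The maps $b_1=b\circ t_\Pi$ and $b_2=t_{\Pi'}\circ b$ are injective $\sigma$-linear ring homomorphisms, and $b_2=c\,b_1$ in degrees $d-1$ and $d$. Degree $d$ shows that $b_1(\Lambda^1)=b_2(\Lambda^1)$. For $a\in\Lambda^1$ and $\lambda\in\Lambda^{d-1}$, we have
$$c\,b_2(a)b_1(\lambda)=b_2(a\lambda)=c\,b_1(a)b_1(\lambda).$$
So $b_2(a)-b_1(a)\in b_1(\Lambda^1)$ annihilates $b_1(\Lambda^{d-1})$, and is therefore zero.
\end{proof}

\begin{corollary}\label{cor:middle}
Suppose that $\Pi$ has parallel weight one, with Artin representation $\varrho$, and let $f'$ be the newform in $\Pi'$. Then
$$\frac{\prod_j(e_{j'}+e_{j''})\,f'}{L^*(0,\Ad^0\varrho)},\qquad\frac{\prod_j(e_{j'}-e_{j''})\,f'}{L^*(0,\Ad^0\varrho\otimes\chi')}$$
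belong to $H^d(X_{F'},\omega)_{f'}$. More precisely, each $\sigma$ sends them to the corresponding classes for $\Pi^\sigma$.
\end{corollary}

\begin{proof}
For the first class, the precise statement follows from Theorem~\ref{thm:structure} and Lemma~\ref{lem:formal}(4). By Lemma~\ref{lem:formal}(2), $t_{\Pi'}$ preserves the span of the $e_{j'}-e_{j''}$, and hence the line spanned by their product. Multiplicativity and Lemma~\ref{lem:formal}(4) for $\Pi'$ then give the statement for the second class. If $\sigma$ fixes $\Q(f')$, then $\varrho^\sigma$ is a twist of $\varrho$, and neither $L$-value changes.
\end{proof}

\subsection{Conjecture for base change forms}

Let $\varrho_0$ be the Artin representation of a weight one newform $f_0$ over $\Q$. Let $F$ be a real multiquadratic field such that $\varrho=\varrho_0|_{G_F}$ is irreducible, and let $f\in\Pi$ be the base change. Fix $\overline\Q\subset\C$, with complex conjugation $c$. For each character $\chi$ of $\Gal(F/\Q)$, the space
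$$U_\chi=\Hom_{G_\Q}(\Ad^0\varrho_0\otimes\chi,\overline\Z^\times\otimes\C)$$
is a line, and $U_f\otimes\C=\bigoplus U_\chi$. If $\sigma$ fixes $\Q(f)$, then $\varrho_0^\sigma$ is a twist of $\varrho_0$ by a character of $\Gal(F/\Q)$. So this decomposition is defined over $\Q(f)$. Let $u_\chi$ be the value at $\varrho_0(c)$ of a generator of $U_\chi\cap U_f$, and put $\ell_\chi(\varrho_0)=L'(0,\Ad^0\varrho_0\otimes\chi)$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The products of $i$ distinct elements $e_\chi/\ell_\chi(\varrho_0)$, applied to $f$, form a $\Q(f)$-basis of $H^i(X,\omega)_f$.
\item Conjecture~\ref{conjA} holds for $f$ if and only if $\ell_\chi(\varrho_0)\in\Q(f)^\times\log|u_\chi|$ for all $\chi$.
\item If the projective image of $\varrho_0$ is not $A_5$, then Conjecture~\ref{conjA} holds for $f$ and all its finite order twists.
\end{enumerate}
\end{theorem}

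\begin{proof}
We claim that, for every $\sigma$,
\begin{equation}\label{eq:echi}
t_\Pi\big(e_\chi/\ell_\chi(\varrho_0)\big)=e_\chi/\ell_\chi(\varrho_0^\sigma).
\end{equation}
Let $F_\chi\subseteq F$ be the field cut out by $\chi$. Over $F_\chi$, the claim is Lemma~\ref{lem:formal}(4) if $\chi=1$, and Corollary~\ref{cor:middle} otherwise. The extension $F/F_\chi$ is a tower of quadratic extensions in which the base change stays cuspidal, and each map $b$ sends $e_\chi$ to $e_\chi$. So Theorem~\ref{thm:structure} proves \eqref{eq:echi}. Since $t_\Pi$ is multiplicative, (1) follows.

For $j=g|_F$ with $g\in G_\Q$, we may take $\iota_j=g$ and $c_j=g^{-1}cg$. The generator of $U_\chi$ then has $j$th regulator $\chi(j)\log|u_\chi|$. Hence the elements $e_\chi/\log|u_\chi|$ form a basis of $U_f^\vee$, and (2) follows from (1).

For (3) we use Stark's conjecture in Tate's form \cite{Ta}, which here says that
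\begin{equation}\label{eq:stark}
\sigma\big(\log|u_\chi|/\ell_\chi(\varrho_0)\big)=\log|u_\chi^\sigma|/\ell_\chi(\varrho_0^\sigma),
\end{equation}
with $\sigma$ acting on the coefficients of $u_\chi$. For projective image $A_4$ or $S_4$, the character of $\Ad^0\varrho_0\otimes\chi$ is rational, and \eqref{eq:stark} is \cite[Corollary II.7.4]{Ta}. In the dihedral case, this representation is the sum of a character of order at most two and a representation induced from a quadratic field. If the field is imaginary, the conjecture for the induced part follows from \cite{St}. If it is real, the induced part has no vectors fixed by $c$, and the conjecture follows from Siegel's theorem \cite[\S III.1]{Ta}.

The map $u\mapsto u^\sigma$ from the units of $\varrho$ to those of $\varrho^\sigma$ induces, by duality, a $\sigma$-linear ring automorphism $t_\varrho$ of $\Lambda$. Conjecture~\ref{conjA} says that $t_\Pi=t_\varrho$ whenever $\sigma$ fixes the Hecke field. Equations \eqref{eq:echi} and \eqref{eq:stark} give this equality for \emph{all} $\sigma$. Twisting by $\psi$ leaves $\Ad^0\varrho$ unchanged and multiplies $\varrho(c_j)$ by $\psi_j(-1)$. By Lemma~\ref{lem:formal}(1), it conjugates $t_\Pi$ and $t_\varrho$ by the same automorphism. The equality therefore holds for every twist.
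\end{proof}

\subsection{Consequences for period invariants}

Let $f$ have any weight, and let $F'/F$ be a totally real multiquadratic extension, possibly trivial, over which the base change $f'$ is cuspidal. Let $E$ be the compositum of $\Q(f)$ and the Galois closure of $F'$. If $k_j\geq2$ for all $j\in J$, the line $\C e_J$ is singled out by its weight and degree. So there is $\nu^J(f)\in\C^\times/E^\times$ such that $e_J/\nu^J(f)$ is $E$-rational.

\begin{corollary}\label{cor:periods}\leavevmode
\begin{enumerate}
\item We have $\nu^J(f)=\prod_{j\in J}\nu^j(f)$, and $\nu^{j'}(f')=\nu^j(f)$ for every $j'$ above $j$.
\item Suppose that $k_j=1$ for exactly one embedding $j_0$, and fix $j_0'$ above it. For a character $\chi$ of $\Gal(F'/F)$, put $e_\chi=\sum_g\chi(g)e_{j_0'\circ g}$. Then the products of distinct elements
$$\frac{\pi^{2d}\prod_{j\neq j_0}\nu^j(f)}{L(1,\Pi,\Ad\otimes\chi)}\,e_\chi,$$
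applied to $f'$, form an $E$-basis of $H^*(X_{F'},\omega^{k;w})_{f'}\otimes E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first equality is multiplicativity. In a quadratic extension, $(e_{j'}+e_{j''})/\nu^j(f)$ is $E$-rational by Theorem~\ref{thm:structure}. Its two terms belong to different bundles, so each is $E$-rational. This proves (1). For (2), argue as in the proof of \eqref{eq:echi}: over the field cut out by $\chi$, apply Lemma~\ref{lem:formal}(2) and (4), and remove the factors $e_{j'}/\nu^j(f)$ with $j\neq j_0$.
\end{proof}

The next statement extends to all degrees the corollary on period invariants in \cite{HL}, and is proved in the same way.

\begin{corollary}\label{cor:baker}
Let $f$ be as in Theorem~\ref{thm:main}(3), with projective image $A_4$ or $S_4$. For $\emptyset\neq J\neq\Sigma$, no non-zero multiple of $\omega_f^J$ is defined over $\overline\Q$.
\end{corollary}

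\begin{proof}
Otherwise the span of the $e_j$ with $j\in J$ is defined over $\overline\Q$ for the structure $U_f^\vee$. Its annihilator contains a non-zero $u\in U_f\otimes\overline\Q$, and $\mathrm{reg}_j(u)=0$ for $j\in J$. The element $\iota_j(u(\varrho(c_j)))$ is an algebraic linear combination of real units, so it vanishes by Baker's theorem \cite{Ba}. As $\Ad^0\varrho$ is irreducible, $u=0$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:HL}
In \cite[\S1.2]{HL}, the numerators proposed in place of those in Corollary~\ref{cor:middle} are $\omega^J\pm\omega^{J'}$. Here $J$ contains one embedding above each $j$, and $J'$ is its conjugate, ordered compatibly. The two versions agree for $d=1$. For $d=2$, the proposed classes with a minus sign would make $(e_{1'}+e_{1''})(e_{2'}-e_{2''})$ proportional to an algebraic element. By Lemma~\ref{lem:formal}(2) and Theorem~\ref{thm:structure}, so would be $e_1$ over $F$. Corollary~\ref{cor:baker} shows that this fails for the base change of a tetrahedral form.
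\end{remark}

\subsection{Explicit example}

Take $f_0=\eta(z)\eta(23z)$ and $F=\Q(\sqrt5,\sqrt{23})$. The discriminant of $F$ is even and divisible by the level, and $\Q(f)=\Q$. Let $K=\Q(\epsilon)$, where $\epsilon$ is the real root of $x^3-x-1$. Since $\Ad^0\varrho_0=\chi_{-23}\oplus\varrho_0$, the class number formula gives
$$\ell_1=3\log\epsilon,\qquad\ell_\chi\in\Q^\times\cdot\frac{\Reg(KF_\chi)}{\Reg(K)\Reg(F_\chi)}\quad(\chi\neq1),$$
where $F_\chi$ runs over $\Q(\sqrt5)$, $\Q(\sqrt{23})$ and $\Q(\sqrt{115})$. By Theorem~\ref{thm:main}, the sixteen products of distinct elements $e_\chi/\ell_\chi$, applied to $f$, form a $\Q$-basis of $H^*(X,\omega)_f$ on this fourfold.

\end{document}
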